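\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Pot}{\mathscr{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Leb}{\mathscr{L}^d}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
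\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimality of the hypoelliptic wave cone]{Singular $\A$-free measures and the optimality of the hypoelliptic wave cone in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of De Philippis, Gervani, Massaccesi and Vittone, the singular part of an $\A$-free measure in a Carnot group points into the hypoelliptic wave cone of $\A$. We prove the converse for every homogeneous operator in every group of step two. In groups of arbitrary step we prove it for operators with closed range or with a potential, and for these we prescribe any continuous field of directions in the cone. It follows that a real homogeneous system in one unknown on a group of step two is hypoelliptic exactly when all its measure solutions are absolutely continuous. It also follows that the singular part of a horizontal strain in the first Heisenberg group can point in any direction. The measures are obtained from random Riesz products and from a Besicovitch compression of wave packets.
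\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A linear PDE restricts the directions in which a vector-valued measure can be singular. G.~De Philippis and F.~Rindler \cite{DPR} showed that, in Euclidean space, these directions belong to the wave cone of the equation, thereby extending G.~Alberti's rank-one theorem \cite{Alb93}. For homogeneous operators with constant coefficients their result is sharp for an elementary reason: each vector of the wave cone is the direction of a solution concentrated on a hyperplane.

The corresponding theorem in a Carnot group $\GG$ is due to G.~De Philippis, A.~Gervani, A.~Massaccesi and D.~Vittone \cite{DGMV}. Let $X_1,\dots,X_q$ be a basis of the horizontal layer. By a \emph{homogeneous operator} of order $k\ge1$ we mean
\begin{equation}\label{eq_A}
\A=\sum_{|\alpha|=k}A_\alpha X^\alpha,\qquad A_\alpha\in\RR^{m'\times m},\quad X^\alpha=X_{\alpha_1}\cdots X_{\alpha_k}.
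\end{equation}
For $\lambda\in\RR^m$ and a scalar function $u$, put $\B_\lambda u:=\A(\lambda u)$. The \emph{hypoelliptic wave cone} $\Lambda^H_\A$ consists of those $\lambda$ for which $\B_\lambda^*\B_\lambda$ is not hypoelliptic. According to \cite[Theorem 1.2]{DGMV}, if a Radon measure $\mu$ is \emph{$\A$-free}, i.e.\ $\A\mu=0$, and $\mu^s$ is its singular part with respect to the Haar measure $\Leb$, then
\begin{equation}\label{eq_structure}
\frac{d\mu}{d|\mu|}(x)\in\Lambda^H_\A\qquad\text{for }|\mu^s|\text{-a.e. }x.
\end{equation}

Here sharpness is no longer evident. A vector lies in $\Lambda^H_\A$ when $\B_\lambda$ has a kernel in some non-trivial irreducible representation of $\GG$. One-dimensional representations again give measures on hyperplanes, but the infinite-dimensional ones come with no such measure. One would like to know whether they correspond to actual singularities, or only to a limitation of the singular integral estimates behind \eqref{eq_structure}. Our first result answers this question completely in step two.

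\begin{theorem}\label{thm_step2}
Let $\A$ be a homogeneous operator on a Carnot group $\GG$ of step at most two, and let $\lambda\in\RR^m$ be a unit vector. Then $\lambda\in\Lambda^H_\A$ if and only if there is an $\A$-free Radon measure $\mu$ on $\GG$ such that
\[
\mu^s\neq0\qquad\text{and}\qquad\frac{d\mu}{d|\mu|}=\lambda\quad|\mu^s|\text{-a.e.}
\]
The measure $\mu$ can be chosen with values in the line $\RR\lambda$.
\end{theorem}

Our second result holds in every step. Denote by $\dot H^{-k}$ the Hilbert space of distributions $\sum_{|\alpha|=k}X^\alpha f_\alpha$ with $f_\alpha\in L^2(\GG;\RR^{m'})$, endowed with the quotient norm. We say that $\A$ \emph{has closed range} if the bounded map $\A:L^2(\GG;\RR^m)\to\dot H^{-k}$ does. In Euclidean space this is the usual constant rank condition, see \cite{GR}.

\begin{theorem}\label{thm_all}
Let $\A$ be a homogeneous operator of order $k$ on a Carnot group $\GG$, let $\lambda:\GG\to\Lambda^H_\A$ be continuous and let $0\le\rho\in C_c(\GG)$. Then every weak-* neighbourhood of $\rho\Leb$ contains a singular measure $\nu\ge0$, supported in $\supp\rho$, with the following properties.
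\begin{enumerate}[label=(\alph*)]
\item There is $h\in L^1_\loc(\GG)$ such that $\A\big(\lambda(\nu+h\Leb)\big)\in\dot H^{-k}$.
\item If $\A$ has closed range, then $\lambda\nu$ is the singular part of an $\A$-free Radon measure.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) needs no assumption on $\A$. It says that $(\lambda\nu,0)$ is the singular part of a measure annihilated by the enlarged operator
\[
(\mu,(f_\alpha)_\alpha)\longmapsto\A\mu-\sum_{|\alpha|=k}X^\alpha f_\alpha .
\]
In the direction $(\lambda,0)$ this operator has the same $\B_\lambda$ as $\A$. Hence there is no Carnot group in which \eqref{eq_structure} can be improved by a criterion that, like the definition of $\Lambda^H_\A$, depends only on $\B_\lambda$. We do not know whether the closed range assumption can be dropped from (b) when $\lambda$ is constant and the step is at least three.
\end{remark}

In the Calculus of Variations a constrained measure is usually given as $\Pot w$, where $\Pot$ is a homogeneous operator from $\RR^l$-valued to $\RR^m$-valued functions. Let $I_\Pot$ be the set of $\lambda\in\RR^m$ such that
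\begin{equation}\label{eq_image}
\Pi(\Pot)\xi=\lambda\psi
\end{equation}
for some non-trivial irreducible unitary representation $\Pi$ and some smooth vectors $\xi=(\xi_1,\dots,\xi_l)$ and $\psi\ne0$. We call $\Pot$ a \emph{potential} for $\A$ if $\A\Pot=0$ and, on the smooth vectors of every such $\Pi$, the kernel of $\Pi(\A)$ is the image of $\Pi(\Pot)$. In that case $I_\Pot=\Lambda^H_\A$, see \eqref{eq_cone} below.

\begin{theorem}\label{thm_potential}
Let $\Pot$ be a homogeneous operator of order $k$ on a Carnot group $\GG$, let $\lambda:\GG\to I_\Pot$ be continuous and let $0\le\rho\in C_c(\GG)$. Then every weak-* neighbourhood of $\rho\Leb$ contains a singular measure $\nu\ge0$ with the following property. There is a compactly supported $w$, with $X^\alpha w\in L^2$ for $|\alpha|<k$, such that $\Pot w$ is a finite measure with singular part $\lambda\nu$.
\end{theorem}

We mention two consequences. The rank-one theorem for horizontal gradients holds in all Carnot groups \cite[Theorem 1.1]{DGMV}. Its Euclidean companion states that the singular part of a symmetrized gradient has the form $a\odot b$, see \cite{DPR}. The latter statement has no analogue at all in the first Heisenberg group $\HH^1$. For $w:\HH^1\to\RR^2$ let $E_Hw:=\frac12(X_iw_j+X_jw_i)_{i,j=1,2}$.

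\begin{corollary}\label{cor_BD}
Let $\lambda$ be any continuous field of symmetric $2\times2$ matrices on $\HH^1$. Then there are a non-zero singular measure $\nu\ge0$ and a compactly supported $w\in L^2(\HH^1;\RR^2)$ such that $E_Hw$ is a finite measure with singular part $\lambda\nu$.
\end{corollary}

The second consequence characterizes hypoellipticity in measure-theoretic terms.

\begin{corollary}\label{cor_hypo}
Let $\B$ be a homogeneous operator with real coefficients acting on scalar functions (that is, $m=1$ and $m'$ is arbitrary) on a Carnot group of step at most two. Then $\B$ is hypoelliptic if and only if every Radon measure $\mu$ with $\B\mu=0$ is absolutely continuous.
\end{corollary}

The closest earlier result we know of is A.~B.~Aleksandrov's construction \cite{Ale} of inner functions in the ball, equivalently of singular pluriharmonic measures on the sphere. It is the counterpart of Theorem \ref{thm_step2} for one particular system, see Example \ref{ex_FS}. The absolutely continuous part of an $\A$-free measure is studied in \cite{DG}, following the Lusin-type theorem of \cite{Alb91}, and microlocal restrictions on the singular part are obtained in \cite{BB}.

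All three theorems rest on one construction. We start from $\rho$ and repeatedly add a rapidly oscillating random solution, or approximate solution, whose standard deviation is a small multiple of the current density. The mass is nearly preserved, while the integral of the square root of the density decreases, so that the mass concentrates on a null set. This is a variant of the classical Riesz products, and we borrow from \cite{Ale} the use of a non-convex $L^p$ quantity to measure the progress.

The difficulty is to find solutions with a prescribed standard deviation. For Theorems \ref{thm_all} and \ref{thm_potential} we cut off matrix coefficients of the representation and correct the error in $L^2$. For Theorem \ref{thm_step2} this cannot work in general, because the solutions may conserve energy along a horizontal direction (Example \ref{ex_energy}). We therefore localize in $L^1$ without localizing the energy. We arrange wave packets so that they have bounded overlap where they are needed and pile up on a set of small measure elsewhere. Since they carry independent random coefficients, the pile has small $L^1$ norm. This use of Besicovitch sets goes back to C.~Fefferman's work on the ball multiplier \cite{Fef}.

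\medskip
{\bf Plan of the paper.}
Sections \ref{sec_prelim} and \ref{sec_repr} fix the notation and produce approximate solutions from representations. Section \ref{sec_conc} contains the concentration procedure. Theorems \ref{thm_all} and \ref{thm_potential} and Corollary \ref{cor_BD} are proved in Section \ref{sec_all}, while Theorem \ref{thm_step2} and Corollary \ref{cor_hypo} are proved in Section \ref{sec_step2}. The planar family of strips used there is constructed in Appendix \ref{app_strips}.

\section{Preliminaries in Carnot groups}\label{sec_prelim}

\subsection{Carnot groups}
Throughout, $\GG$ is a connected and simply connected Lie group with Lie algebra $\g=\g_1\oplus\dots\oplus\g_s$, where $[\g_1,\g_j]=\g_{j+1}$ and $\g_{s+1}=\{0\}$. Exponential coordinates identify $\GG$ with $\RR^d$ and the Haar measure with $\Leb$. We write $|E|$ for the Lebesgue measure of a set, and we do not distinguish a locally integrable function $f$ from the measure $f\Leb$. The dilation $\delta_r$ is the automorphism that acts as $r^j$ on $\g_j$.

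A left-invariant differential operator $P$ is \emph{homogeneous of degree $p$} if
\[
P(f\circ\delta_r)=r^p(Pf)\circ\delta_r .
\]
Since $\g_1$ generates $\g$, these are the linear combinations of the words $X^\alpha$ with $|\alpha|=p$. All differential operators in this paper have real coefficients. They are also applied to functions with values in $\CC$ or in a Hilbert space.

\subsection{Heisenberg groups}
The Lie algebra of $\HH^n$ has a basis $X_1,\dots,X_n$, $Y_1,\dots,Y_n$, $T$, with $[X_j,Y_j]=T$ and all other brackets zero. Points are written as $(z,t)\in\RR^{2n}\times\RR$, so that $\delta_r(z,t)=(rz,r^2t)$. In $\HH^1$ we also write $X_2$ for $Y_1$.

We will need the Carnot group $\HH^n\times\RR$ as well. Its points are written as $(z,t,\tau)$, and $\delta_r(z,t,\tau)=(rz,r^2t,r\tau)$.

\section{Representations and hypoellipticity}\label{sec_repr}

\subsection{The Rockland condition}
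We refer to \cite{FR} for background. By a \emph{representation} we always mean a non-trivial irreducible unitary representation $\Pi$ of $\GG$ on a (necessarily separable) Hilbert space $H$. Left-invariant differential operators act on the space $H_\infty$ of its smooth vectors.

The theorem of Helffer and Nourrigat \cite{HN} states that a scalar homogeneous left-invariant operator $P$ is hypoelliptic if and only if $\Pi(P)$ is injective on $H_\infty$ for every representation $\Pi$. Since $\langle\Pi(\B_\lambda^*\B_\lambda)\psi,\psi\rangle=|\Pi(\B_\lambda)\psi|^2$, this gives
\begin{equation}\label{eq_cone}
\lambda\in\Lambda^H_\A\quad\Longleftrightarrow\quad\Pi(\B_\lambda)\psi=0\ \text{ for some $\Pi$ and some }0\ne\psi\in H_\infty .
\end{equation}
If $\psi\in H_\infty$ and $P$ is homogeneous of degree $p$, then
\begin{equation}\label{eq_coeff}
P\big[\Pi(\delta_rx)\psi\big]=r^p\,\Pi(\delta_rx)\Pi(P)\psi .
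\end{equation}
By the Leibniz rule, for $\theta\in C_c^\infty(\GG)$ and $r\to\infty$ we then have, uniformly in $x$,
\begin{equation}\label{eq_leibniz}
P\big[\theta(x)\Pi(\delta_rx)\psi\big]=r^p\,\theta(x)\Pi(\delta_rx)\Pi(P)\psi+O(r^{p-1}).
\end{equation}

\begin{example}\label{ex_schr}
The Schr\"odinger representation of $\HH^n$ acts on functions $\psi(v)$ in $L^2(\RR^n)$ by
\[
\Pi(X_j)=\partial_{v_j},\qquad\Pi(Y_j)=iv_j,\qquad\Pi(T)=i .
\]
By the Stone--von Neumann theorem, it is the only representation with $\Pi(T)=i$, up to equivalence. Its smooth vectors are the Schwartz functions. For each of them, $z\mapsto\langle\Pi(z,0)\psi,\psi\rangle$ is a Schwartz function on $\RR^{2n}$. See \cite[Chapter 1]{Fol}.
\end{example}

\subsection{Compactly supported approximate solutions}

\begin{lemma}\label{lem_wave}
Let $\Pi$ be a representation, $\psi\in H_\infty$ a unit vector, $\theta\in C_c^\infty(\GG)$ and $k\ge1$. There are smooth functions $U_r:\GG\to H$, supported in $\supp\theta$, with the following properties as $r\to\infty$.
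\begin{enumerate}[label=(\roman*)]
\item $U_r(x)=\theta(x)\Pi(\delta_rx)\psi+O(1/r)$ uniformly.
\item $\int\zeta U_r\to0$ in $H$ for every $\zeta\in C_c(\GG)$.
\item If $B$ is a scalar operator, homogeneous of degree $k$, with $\Pi(B)\psi=0$, then $BU_r=\sum_{|\alpha|=k}X^\alpha F_{\alpha,r}$ with $\|F_{\alpha,r}\|_{L^2(\GG;H)}=O(1/r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be the largest index with $\Pi(\g_j)\ne0$. The operators $\Pi(\exp Z)$ with $Z\in\g_j$ commute with $\Pi(\GG)$, so they are scalars by Schur's lemma. Hence we can choose $Z\in\g_j$ with $\Pi(Z)=i$. Fix a multiple $L$ of $4$ with $L\ge\max\{k,s\}$ and set
\[
U_r(x):=r^{-jL}Z^L\big[\theta(x)\Pi(\delta_rx)\psi\big].
\]
Then (i) follows from \eqref{eq_leibniz}. Integration by parts gives (ii) for smooth $\zeta$, and the general case follows because the $U_r$ are uniformly bounded.

To prove (iii), note that $\mathfrak j:=\g_{j+1}\oplus\dots\oplus\g_s$ is an ideal containing $[\g,Z]$. The left ideal generated by $\mathfrak j$ in the enveloping algebra is therefore two-sided and graded, and it contains $BZ^L-Z^LB$. Thus
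\[
BZ^L=Z^LB+\sum_YP_YY,
\]
where $Y$ ranges over a homogeneous basis of $\mathfrak j$ and $P_Y$ is homogeneous of degree $k+jL-\deg Y\ge k$. The degree of $Z^L$ is also at least $k$. Expanding $Z^L$ and each $P_Y$ into horizontal words and collecting the first $k$ letters, we obtain
\[
BZ^L=\sum_{|\alpha|=k}X^\alpha Q_\alpha .
\]
Each $Q_\alpha$ is homogeneous of degree $jL$ and is a sum of terms ending in $B$ or in some $Y$. Hence $\Pi(Q_\alpha)\psi=0$. By \eqref{eq_leibniz}, the functions $F_{\alpha,r}:=r^{-jL}Q_\alpha[\theta(x)\Pi(\delta_rx)\psi]$ are uniformly $O(1/r)$, and they are supported in $\supp\theta$.
\end{proof}

\section{Concentration of mass}\label{sec_conc}

In this section the group structure plays no role. Let $\V$ be a vector space of real continuous functions on $\GG$. Let $N$ be a \emph{Hilbertian seminorm} on $\V$, that is, the square root of a non-negative quadratic form.

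\begin{definition}\label{def_loc}
A bounded, compactly supported Borel function $\rho\ge0$ is \emph{attainable} if the following holds. For every compact set $K$, every finite set $\mathcal Z\subset C_c(\GG)$ and every $\eta>0$ there are finitely many $u_i\in\V$ such that
\begin{equation}\label{eq_attain}
\int_K\Big|\Big(\sum_iu_i^2\Big)^{1/2}-\rho\Big|\le\eta,\qquad\sum_iN_{\mathcal Z}(u_i)^2\le\eta^2,
\end{equation}
where
\[
N_{\mathcal Z}(u)^2:=N(u)^2+\sum_{\zeta\in\mathcal Z}\Big(\int\zeta u\Big)^2 .
\]
The pair $(\V,N)$ is \emph{localizing} if every non-negative $\rho\in C_c(\GG)$ is attainable.
\end{definition}

\begin{proposition}\label{prop_conc}
Let $(\V,N)$ be localizing and let $0\le\rho\in C_c(\GG)$. Then every weak-* neighbourhood of $\rho$ contains a singular measure $\nu\ge0$, supported in $\supp\rho$, with the following property. There are $h\in L^1_\loc(\GG)$ and $v_1,v_2,\ldots\in\V$ such that $\sum_jN(v_j)<\infty$ and, along a subsequence,
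\[
v_1+\dots+v_j\overset{*}{\rightharpoonup}\nu+h\qquad\text{as Radon measures on }\GG .
\]
\end{proposition}

\subsection{One round of the construction}

\begin{lemma}\label{lem_round}
Let $(\V,N)$ be localizing, $0\le\rho\in C_c(\GG)$ and $\eps\in(0,1]$. Let $K$ be compact, and let $\mathcal Z$ be a finite set of continuous functions supported in $K$ and bounded in modulus by $1$. Assume that some $\zeta_0\in\mathcal Z$ equals $1$ on $\supp\rho$. Then there are $v\in\V$ and a continuous $\rho'\ge0$, supported in $\supp\rho$, such that
\[
\int\sqrt{\rho'}\le\eps,\qquad\int_K|\rho'-\rho-v|+N_{\mathcal Z}(v)\le\eps .
\]
In particular, $|\int\zeta(\rho'-\rho)|\le\eps$ for all $\zeta\in\mathcal Z$.
\end{lemma}

\begin{proof}
Call \emph{density} any continuous $f\ge0$ supported in $\supp\rho$. For two densities $f,f'$ and $v\in\V$ put
\[
D(f,f',v):=\int_K|f'-f-v|+N_{\mathcal Z}(v).
\]
The assumptions on $\mathcal Z$ give
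\begin{equation}\label{eq_test}
\Big|\int\zeta(f'-f)\Big|\le D(f,f',v)\qquad\text{for all }\zeta\in\mathcal Z .
\end{equation}

\emph{Step 1: Two Gaussian estimates}. For $b\ge0$ let $T_b(t):=\max\{-b,\min\{t,b\}\}$. Both $T_b$ and $t\mapsto t-T_b(t)$ are $1$-Lipschitz. Let $\gamma$ be a standard Gaussian variable and let $a\in(0,1]$. On $[-1,1]$ we have $\sqrt{1+t}\le1+t/2-t^2/16$, and on $\RR$ we have $|t-T_1(t)|\le t^4$. Since $T_1(a\gamma)$ is symmetric, it follows that
\begin{equation}\label{eq_gauss}
\EE\sqrt{1+T_1(a\gamma)}\le1-c_0a^2,\qquad\EE|a\gamma-T_1(a\gamma)|\le3a^4,
\end{equation}
where $c_0:=\frac1{16}\EE[\gamma^2\one_{|\gamma|\le1}]$.

\emph{Step 2: A small random step}. Let $f$ be a density and let $\eta>0$. Choose $u_i$ satisfying \eqref{eq_attain} with $f$ in place of $\rho$. With independent standard Gaussian variables $\gamma_i$, set
\[
S:=\Big(\sum_iu_i^2\Big)^{1/2},\qquad v:=a\sum_i\gamma_iu_i,\qquad f':=f+T_f(v).
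\]
Then $f'$ is a density. For each $x$, the variable $v(x)$ has the same law as $aS(x)\gamma$. We compare it with $af(x)\gamma$, for which $T_f(af\gamma)=fT_1(a\gamma)$. By \eqref{eq_gauss} and the Lipschitz bounds, we obtain pointwise
\[
\EE\sqrt{f'}\le(1-c_0a^2)\sqrt f+|S-f|^{1/2},\qquad\EE|f'-f-v|\le3a^4f+|S-f| .
\]
Moreover $\EE N_{\mathcal Z}(v)\le\eta$, because $N_{\mathcal Z}$ is Hilbertian. Thus, given $M>0$, some realization satisfies
\begin{equation}\label{eq_step}
\int\sqrt{f'}+MD(f,f',v)\le(1-c_0a^2)\int\sqrt f+3Ma^4\int f+\sqrt{|K|\eta}+2M\eta .
\end{equation}

\emph{Step 3: Iteration}. Fix $M:=(1+\int\sqrt\rho)/\eps$. Then choose $a$, and afterwards $\eta$, so that
\[
3Ma^2\Big(1+\int\rho\Big)\le\frac{c_0\eps}3,\qquad\sqrt{|K|\eta}+2M\eta\le\frac{c_0a^2\eps}3 .
\]
Starting from $f_0:=\rho$, we use Step 2 to produce $(f_{j+1},v_{j+1})$ from $f_j$ for as long as $\int\sqrt{f_j}>\eps$. Set
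\[
\Psi_j:=\int\sqrt{f_j}+M\sum_{i=1}^jD(f_{i-1},f_i,v_i).
\]
Suppose that $\Psi_j\le\Psi_0$. Then $\sum_{i\le j}D(f_{i-1},f_i,v_i)\le\eps$, so \eqref{eq_test} applied to $\zeta_0$ gives $\int f_j\le1+\int\rho$. If $\int\sqrt{f_j}>\eps$, inequality \eqref{eq_step} now yields
\[
\Psi_{j+1}\le\Psi_j-c_0a^2\eps/3 .
\]
Since $\Psi_j\ge0$, the procedure stops at some $j$. We take $\rho':=f_j$ and $v:=v_1+\dots+v_j$, and conclude by the triangle inequality and \eqref{eq_test}.
\end{proof}

\subsection{Proof of Proposition \ref{prop_conc}}

\begin{proof}
We may assume that the neighbourhood is defined by the inequalities $|\int\zeta\,d\nu-\int\zeta\rho|\le\eps$ for $\zeta\in\mathcal Z_1$, where $\eps\le1$ and $\mathcal Z_1\subset C_c(\GG)$ is a finite set of functions bounded in modulus by $1$. We may also assume that $\mathcal Z_1$ contains a function $\zeta_0$ equal to $1$ on $\supp\rho$. Let $K_1\subset K_2\subset\dots$ be closed Euclidean balls exhausting $\GG$, with $K_1$ containing the supports of these functions. Put $\eps_j:=2^{-j}\eps$ and $\rho_0:=\rho$.

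Given $\rho_{j-1}$ and $\mathcal Z_j$, we apply Lemma \ref{lem_round} with $K_j$, $\mathcal Z_j$ and $\eps_j$, and call the outcome $(\rho_j,v_j)$. We then set
\[
\chi_j:=\min\{1,\rho_j\},\qquad\mathcal Z_{j+1}:=\mathcal Z_j\cup\{\zeta_0-\chi_j\}.
\]
Clearly $\sum_jN(v_j)\le\eps$. Testing with $\zeta_0$ shows that the masses $\int\rho_j$ are bounded. Hence a subsequence of $(\rho_j)$ converges weakly-* to a measure $\nu\ge0$ supported in $\supp\rho$, and
\begin{equation}\label{eq_tail}
\Big|\int\zeta\,d\nu-\int\zeta\rho_j\Big|\le\sum_{i>j}\eps_i=\eps_j\qquad\text{for all }j\ge0,\ \zeta\in\mathcal Z_{j+1}.
\end{equation}
For $j=0$ this says that $\nu$ belongs to the given neighbourhood.

Both $\chi_j$ and $(1-\chi_j)\rho_j$ are bounded by $\sqrt{\rho_j}$. Together with \eqref{eq_tail} for $\zeta=\zeta_0-\chi_j$, this gives
\[
\int\chi_j\,d\Leb\le\eps_j,\qquad\int(1-\chi_j)\,d\nu\le2\eps_j .
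\]
These bounds are summable. So $\chi_j\to0$ $\Leb$-almost everywhere and $\chi_j\to1$ $\nu$-almost everywhere, which shows that $\nu$ is singular.

Finally, the functions $e_j:=v_j-\rho_j+\rho_{j-1}$ satisfy $\int_{K_j}|e_j|\le\eps_j$, so that $\sum_je_j$ converges in $L^1_\loc$. Since
\[
v_1+\dots+v_j=\rho_j-\rho+e_1+\dots+e_j,
\]
the conclusion holds with $h:=\sum_je_j-\rho$.
\end{proof}

\section{Singular measures in groups of arbitrary step}\label{sec_all}

\subsection{Proof of Theorem \ref{thm_all}}

\begin{proof}
Let $\V:=C_c^\infty(\GG)$ and $N(u):=\|\A(\lambda u)\|_{\dot H^{-k}}$.

\emph{Step 1: The pair $(\V,N)$ is localizing}. Let $0\le f\in C_c(\GG)$ and $\delta\in(0,1)$. Mollify $f$ and multiply it by the members of a smooth family of functions with small supports whose squares add up to $1$. This gives finitely many real functions $\theta_i\in C_c^\infty(\GG)$, supported in a compact set independent of $\delta$, and vectors $\lambda_i\in\Lambda^H_\A$ such that
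\begin{equation}\label{eq_freeze}
\Big|\Big(\sum_i\theta_i^2\Big)^{1/2}-f\Big|\le\delta\ \text{ on }\GG,\qquad|\lambda-\lambda_i|\le\delta\ \text{ on }\supp\theta_i .
\end{equation}
By \eqref{eq_cone} there are representations $\Pi_i$ on spaces $H_i$ and smooth unit vectors $\psi_i$ with $\Pi_i(\B_{\lambda_i})\psi_i=0$. Let $U_{i,r}$ be given by Lemma \ref{lem_wave} for $\Pi_i,\psi_i,\theta_i$. Regard $H_i$ as a real Hilbert space, and let $u_{i,p}\in\V$ be the components of $U_{i,r}$ in an orthonormal basis indexed by $p$.

By Parseval's identity and Lemma \ref{lem_wave}, as $r\to\infty$ we have
\begin{equation}\label{eq_parseval}
\sum_{i,p}u_{i,p}^2\to\sum_i\theta_i^2\ \text{ uniformly},\qquad\sum_{i,p}\Big(\int\zeta u_{i,p}\Big)^2\to0\ \text{ for all }\zeta\in C_c(\GG).
\end{equation}
In the same way, taking components in part (iii) of the lemma for each row of $\B_{\lambda_i}$, we find $\sum_{i,p}\|\B_{\lambda_i}u_{i,p}\|^2_{\dot H^{-k}}\to0$. Since
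\[
N(u_{i,p})\le\|\B_{\lambda_i}u_{i,p}\|_{\dot H^{-k}}+\delta\,\|\A\|_{L^2\to\dot H^{-k}}\|u_{i,p}\|_{L^2},
\]
we obtain
\[
\limsup_{r\to\infty}\sum_{i,p}N(u_{i,p})^2\le C\delta^2
\]
with $C$ independent of $\delta$. Now take $\delta$ small and then $r$ large. By dominated convergence, a sufficiently large finite subfamily of the $u_{i,p}$ satisfies \eqref{eq_attain} for $f$.

\emph{Step 2: Conclusion}. Let $\nu$, $h$ and $v_j$ be given by Proposition \ref{prop_conc}. The series $\sum_j\A(\lambda v_j)$ converges in $\dot H^{-k}$, hence also in the sense of distributions. Because $\lambda$ is continuous, its sum is $\A(\lambda(\nu+h))$. This proves (a).

The partial sums of the series belong to $\A(L^2)$. If this space is closed, then $\A(\lambda(\nu+h))=\A F$ for some $F\in L^2(\GG;\RR^m)$. The measure $\lambda(\nu+h)-F$ is then $\A$-free and has singular part $\lambda\nu$, which proves (b).
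\end{proof}

\subsection{Operators with a potential}

\begin{proof}[Proof of Theorem \ref{thm_potential}]
Let $\V:=C_c^\infty(\GG)$ and
\[
N(u)^2:=\inf_{w\in C_c^\infty(\GG;\RR^l)}\Big\{\|\Pot w-\lambda u\|_{L^2}^2+\sum_{|\alpha|<k}\|X^\alpha w\|_{L^2}^2\Big\}.
\]
This seminorm is Hilbertian, since $N(u)$ is the distance of $(\lambda u,0)$ from a fixed linear subspace of a Hilbert space.

To see that $(\V,N)$ is localizing, take $f$, $\theta_i$ and $\lambda_i\in I_\Pot$ as in \eqref{eq_freeze}. Choose $\Pi_i,\xi_i,\psi_i$ satisfying \eqref{eq_image} for $\lambda_i$, with $|\psi_i|=1$. Define $U_{i,r}$ and $u_{i,p}$ as in the previous proof, so that \eqref{eq_parseval} holds, and put
\[
W_{i,r}(x):=r^{-k}\theta_i(x)\Pi_i(\delta_rx)\xi_i .
\]
By \eqref{eq_leibniz} and Lemma \ref{lem_wave}(i), the functions $\Pot W_{i,r}-\lambda_iU_{i,r}$ and $X^\alpha W_{i,r}$, for $|\alpha|<k$, are uniformly $O(1/r)$. Using the components of $W_{i,r}$ as competitors in the definition of $N(u_{i,p})$, we again get $\limsup_r\sum_{i,p}N(u_{i,p})^2\le C\delta^2$. As before, $f$ is attainable.

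Let $\nu$, $h$ and $v_j$ be given by Proposition \ref{prop_conc}. Choose $w_j$ for which the expression in braces, with $u=v_j$, is at most $(N(v_j)+2^{-j})^2$. Then $\tilde w:=\sum_jw_j$ converges in $L^2$ together with its horizontal derivatives of order less than $k$, and
\[
\Pot\tilde w-\lambda(\nu+h)\in L^2 .
\]
Let $\chi\in C_c^\infty(\GG)$ equal $1$ on $\supp\rho$ and set $w:=\chi\tilde w$. The Leibniz rule gives $\Pot w-\chi\Pot\tilde w\in L^2$, so $w$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_BD}]
By Theorem \ref{thm_potential} it suffices to show that every symmetric matrix $\lambda$ belongs to $I_{E_H}$.

If $\det\lambda\le0$, then $\lambda=\frac12(a\otimes b+b\otimes a)$ for some $a,b\in\RR^2$ with $b\ne0$. Then \eqref{eq_image} holds for the character $\Pi(X_j)=ib_j$, with $\xi=-ia$ and $\psi=1$.

If $\det\lambda>0$, the equation $\lambda_{22}\beta^2+2i\lambda_{12}\beta-\lambda_{11}=0$ has the roots
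\[
\beta=\frac{-i\lambda_{12}\pm\sqrt{\det\lambda}}{\lambda_{22}},
\]
and we choose the one with positive real part. In the Schr\"odinger representation put
\[
g(v):=e^{-\beta v^2/2},\qquad\psi:=vg,\qquad\xi_1:=-\frac{\lambda_{11}}\beta\,g,\qquad\xi_2:=-i\lambda_{22}\,g .
\]
Then $\partial_v\xi_1=\lambda_{11}\psi$ and $iv\xi_2=\lambda_{22}\psi$. Moreover,
\[
\partial_v\xi_2+iv\xi_1=i\Big(\lambda_{22}\beta-\frac{\lambda_{11}}\beta\Big)\psi=2\lambda_{12}\psi .
\]
These three identities are \eqref{eq_image}.
\end{proof}

\section{Arbitrary operators in step two}\label{sec_step2}

We now work with exact solutions. The general case will be reduced to the following statement.

\begin{proposition}\label{prop_model}
Let $\KK$ be either $\HH^n$ or $\HH^n\times\RR$, and let $\B$ be a homogeneous operator on $\KK$ acting on scalar functions. Let $\phi$ be a Schwartz function on $\RR^{2n}$ with $\|\phi\|_{L^2}=1$. Suppose that $\B\Phi_r=0$ for all $r>0$, where
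\[
\Phi_r:=e^{ir^2t}\phi(rz)\ \text{ on }\HH^n,\qquad\Phi_r:=e^{i(r^2t+r\tau)}\phi(rz)\ \text{ on }\HH^n\times\RR .
\]
Let $\V$ be the space of real smooth solutions of $\B u=0$ on $\KK$. Then $(\V,0)$ is localizing.
\end{proposition}

The real and imaginary parts of a complex solution belong to $\V$. In checking \eqref{eq_attain} we may therefore use complex solutions, with squares replaced by squared moduli.

\subsection{Tools}
The first tool is a family of strips in the plane that has bounded overlap at prescribed times and is strongly compressed at the other times. It is constructed in Appendix \ref{app_strips}.

\begin{lemma}\label{lem_strips}
Let $I\subset[-R,R]$ be an open interval and let $J\subset I$ be a compact interval. There is $M=M(I,J)$ with the following property. For every $\delta>0$ there are affine functions $p_1,\dots,p_L:\RR\to\RR$ such that
\begin{equation}\label{eq_sigma}
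\sigma(y,\tau):=\sum_{j=1}^L\one_{[0,1/L)}\big(y-p_j(\tau)\big)
\end{equation}
satisfies
\[
\sigma\le M\ \text{ on }\RR\times J,\qquad\int_{[-R,R]\setminus I}\int_\RR\sqrt{\sigma(y,\tau)}\,dy\,d\tau\le\delta .
\]
\end{lemma}

Note that $\int_\RR\sigma(y,\tau)\,dy=1$ for every $\tau$. The second tool places a solution on each strip. For $r\ge1$ we write
\[
\omega:=r^{-5/4},\qquad y:=\frac1\omega\Big(t+\frac\tau{2r}\Big),\qquad V_r:=r^{-2n}\omega,
\]
and we define
\[
G_r(z,t,\tau):=|\phi(rz)|^2\,\sigma(y,\tau).
\]
For fixed $\tau$ the change of variables $z':=rz$ gives $dz\,dt=V_r\,dz'\,dy$. In particular $G_r(\cdot,\tau)/V_r$ is a probability density on $\HH^n$. As $r\to\infty$ it converges weakly to the Dirac mass at the identity.

\begin{lemma}\label{lem_packets}
In the setting of Proposition \ref{prop_model}, let $\KK=\HH^n\times\RR$, let $\sigma$ have the form \eqref{eq_sigma} and let $R,\delta>0$. Then for all large $r$ there are smooth complex solutions $U_1,\dots,U_L$ of $\B U=0$ such that
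\[
\int_{\HH^n\times[-R,R]}\Big|\Big(\sum_{j=1}^L|U_j|^2\Big)^{1/2}-\sqrt{G_r}\Big|\le\delta V_r .
\]
\end{lemma}

\begin{proof}
Choose $g(y)=\int\hat g(\vartheta)e^{i\vartheta y}\,d\vartheta$, with $\hat g\in C_c^\infty(\RR)$, so that
\begin{equation}\label{eq_profile}
2RL\,\|\phi\|_{L^1}\,\|g-\one_{[0,1/L)}\|_{L^1}\le\delta/2 .
\end{equation}
Write $p_j(\tau)=b_j+c_j\tau$. For large $r$ and $\vartheta$ in a fixed bounded neighbourhood of $\supp\hat g$, define $r_j$, $\varrho_j$ and $e_j$ by
\[
\frac1{2r_j}=\frac1{2r}-c_j\omega,\qquad\varrho_j(\vartheta):=\sqrt{r_j^2+\vartheta/\omega}=r_j+\frac\vartheta{2\omega r_j}+e_j(\vartheta).
\]
Since $r\omega\to0$, we have $r_j/r\to1$. Since $r^2\omega\to\infty$, we also have $\varrho_j/r\to1$ in $C^\infty$. Taylor's formula shows that $e_j$ and each of its derivatives are $O(\omega^{-2}r^{-3})=O(r^{-1/2})$.

The function
\[
U_j:=\int\hat g(\vartheta)e^{-i\vartheta b_j}\,\Phi_{\varrho_j(\vartheta)}\,d\vartheta
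\]
is a smooth solution. Its phase is
\[
\varrho_j^2t+\varrho_j\tau-\vartheta b_j=r_j^2t+r_j\tau+\vartheta\big(y-p_j(\tau)\big)+\tau e_j(\vartheta),
\]
and therefore
\[
|U_j|=\Big|\int\hat g(\vartheta)\,e^{i\tau e_j(\vartheta)}\,\phi\Big(\frac{\varrho_j(\vartheta)}r\,z'\Big)\,e^{i\vartheta(y-p_j(\tau))}\,d\vartheta\Big| .
\]
As $r\to\infty$, the product of the first three factors converges to $\hat g(\vartheta)\phi(z')$ in the Schwartz space of the variables $(z',\vartheta)$, uniformly for $|\tau|\le R$. The partial Fourier transform is continuous on that space. Hence
\[
|U_j|\longrightarrow|\phi(z')|\,|g(y-p_j(\tau))|\qquad\text{in }L^1(dz'\,dy),
\]
uniformly for $|\tau|\le R$. On the other hand, $\sqrt{G_r}$ is the Euclidean norm of the vector with entries $|\phi(z')|\one_{[0,1/L)}(y-p_j(\tau))$. The claim follows from the triangle inequality and \eqref{eq_profile}.
\end{proof}

\subsection{Proof of Proposition \ref{prop_model}}

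\begin{proof}
We first treat $\KK=\HH^n\times\RR$, whose points we write as $(x,\tau)$ with $x\in\HH^n$.

\emph{Step 1: Reduction to products}. The class of attainable functions is stable under $L^1$ limits and under $(\rho_1,\rho_2)\mapsto(\rho_1^2+\rho_2^2)^{1/2}$. In particular it contains $\rho_1+\rho_2$ whenever $\rho_1,\rho_2$ are attainable and $\rho_1\rho_2=0$. It therefore suffices to show that
\[
\rho(x,\tau)=\rho_0(x)\one_I(\tau)
\]
is attainable, where $I$ is a bounded open interval and $0\le\rho_0\in C_c(\HH^n)$ is not identically zero. Put $A:=\int\rho_0^2$.

Fix $K$ and $\mathcal Z$ as in Definition \ref{def_loc}. Enlarging $K$, we may assume that $K=K_0\times[-R,R]$ and that it contains the supports of $\rho$ and of all $\zeta\in\mathcal Z$. We will choose, in this order, a compact interval $J\subset I$, a large number $\kappa$, a small number $\delta$ and a large number $r$. Let $M$ and $\sigma$ be given by Lemma \ref{lem_strips}, and $U_1,\dots,U_L$ by Lemma \ref{lem_packets}. The two lemmas together give
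\begin{equation}\label{eq_onepacket}
\int_{\HH^n\times[-R,R]}\Big|\Big(\sum_j|U_j|^2\Big)^{1/2}-\one_I(\tau)\sqrt{G_r}\Big|\le(1+\|\phi\|_{L^1})\,\delta V_r .
\end{equation}

\emph{Step 2: Random translates}. Let $P:=\lceil\kappa/V_r\rceil$ and $c:=(A/(PV_r))^{1/2}$. Since $V_r\le1$, we have $\kappa\le PV_r\le\kappa+1$. Let $x_1,\dots,x_P$ be independent random points of $\HH^n$ with density $\rho_0^2/A$. By left-invariance, the functions
\[
u_{i,j}(x,\tau):=c\,U_j(x_i^{-1}x,\tau)
\]
are solutions. Define
\[
S:=\Big(\sum_{i,j}|u_{i,j}|^2\Big)^{1/2},\qquad\Sigma(x,\tau):=c^2\,\one_I(\tau)\sum_{i=1}^PG_r(x_i^{-1}x,\tau).
\]
Summing \eqref{eq_onepacket} over $i$ we obtain, for every realization,
\begin{equation}\label{eq_bad}
\int_K|S-\sqrt\Sigma|\le(1+\|\phi\|_{L^1})\,\delta\,cPV_r\le(1+\|\phi\|_{L^1})\,\delta\sqrt{A(\kappa+1)} .
\end{equation}

\emph{Step 3: Mean and variance}. We have
\[
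\EE\Sigma(x,\tau)=\one_I(\tau)\int_{\HH^n}\rho_0\big(x(x')^{-1}\big)^2\,\frac{G_r(x',\tau)}{V_r}\,dx' .
\]
Hence $\EE\Sigma\le\|\rho_0\|_\infty^2$, and $\EE\Sigma\to\rho^2$ pointwise as $r\to\infty$.

If $\tau\in J$, then $\Sigma(x,\tau)$ is a sum of independent non-negative variables bounded by $c^2M\|\phi\|_\infty^2$. Its variance is thus at most $c^2M\|\phi\|_\infty^2\,\EE\Sigma$. Where $\EE\Sigma>0$ this gives
\[
\EE\big|\sqrt\Sigma-\sqrt{\EE\Sigma}\big|\le\frac{\EE|\Sigma-\EE\Sigma|}{\sqrt{\EE\Sigma}}\le\|\phi\|_\infty\sqrt{MA/\kappa},
\]
and where $\EE\Sigma=0$ the left-hand side vanishes. If $\tau\in I\setminus J$, the same left-hand side is at most $2\sqrt{\EE\Sigma}\le2\|\rho_0\|_\infty$. If $\tau\notin I$, it is zero. Combining these bounds with \eqref{eq_bad} and dominated convergence, we get
\begin{align*}
\limsup_{r\to\infty}\EE\int_K|S-\rho|\le{}&2\|\rho_0\|_\infty|K_0|\,|I\setminus J|+|K|\,\|\phi\|_\infty\sqrt{MA/\kappa}\\
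&+(1+\|\phi\|_{L^1})\,\delta\sqrt{A(\kappa+1)} .
\end{align*}
The choice of $J$ makes the first term small and fixes $M$. The choice of $\kappa$ then makes the second term small, and the choice of $\delta$ the third. So for every large $r$ some realization satisfies the first inequality in \eqref{eq_attain}.

\emph{Step 4: Weak smallness}. By Lemma \ref{lem_packets}, $\int_{\HH^n\times[-R,R]}|U_j|\le CV_r$ with $C$ independent of $r$. For every realization and every $\zeta\in\mathcal Z$ it follows that
\[
\sum_{i,j}\Big|\int\zeta u_{i,j}\Big|^2\le PL\,c^2C^2V_r^2\|\zeta\|_\infty^2=LAC^2\|\zeta\|_\infty^2\,V_r .
\]
The right-hand side tends to $0$ as $r\to\infty$. This gives the second inequality in \eqref{eq_attain}.

\emph{Step 5: The case $\KK=\HH^n$}. Here no compression is needed. We take $L=M=1$, $p_1=0$, $\sigma=\one_{[0,1)}(y)$ and $y=t/\omega$. The proof of Lemma \ref{lem_packets} and Steps 2--4 then apply with $\tau$ set equal to $0$ and with $I$, $J$ and all integrations in $\tau$ omitted.
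\end{proof}

\subsection{Proof of Theorem \ref{thm_step2}}

\begin{proof}
The ``if'' part is \eqref{eq_structure}. Conversely, let $\lambda\in\Lambda^H_\A$. It suffices to find a real Radon measure $\mu_0$ with $\B_\lambda\mu_0=0$ whose singular part is non-negative and non-zero, for then we can take $\mu:=\lambda\mu_0$. Let $\Pi$ and $\psi$ be as in \eqref{eq_cone}. By Schur's lemma there is a real linear form $\ell$ on $\g_2$ with $\Pi(Z)=i\ell(Z)$ for $Z\in\g_2$.

\emph{Case 1: $\ell=0$}. Then $\Pi$ is a character, so $\Pi(X_j)=ib_j$ for some $0\ne b\in\RR^q$, and
\[
\sum_\alpha b_{\alpha_1}\cdots b_{\alpha_k}A_\alpha\lambda=0 .
\]
Every distribution that depends only on $b_1x_1+\dots+b_qx_q$ is thus annihilated by $\B_\lambda$. We take for $\mu_0$ the Lebesgue measure on the hyperplane where this linear function vanishes.

\emph{Case 2: $\ell\ne0$}. Let $\mathfrak r:=\{X\in\g_1:\ell([X,\g_1])=0\}$. For $X\in\mathfrak r$ the operator $\Pi(\exp X)$ commutes with $\Pi(\GG)$. Hence $\Pi(X)=i\beta(X)$ for a real linear form $\beta$ on $\mathfrak r$. The subspace
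\[
\mathfrak n:=\ker\beta\oplus\ker\ell
\]
is a dilation-invariant ideal on which $\Pi$ vanishes. Thus $\Pi$ and $\B_\lambda$ descend to the Carnot group $\KK:=\GG/\exp\mathfrak n$. We denote by $\B$ the induced operator.

The form $\ell([\cdot,\cdot])$ is symplectic on $\g_1/\mathfrak r$, and this space is non-zero because $\g_2=[\g_1,\g_1]$. Consequently $\KK\cong\HH^n$ if $\beta=0$, and $\KK\cong\HH^n\times\RR$ otherwise. We can choose the isomorphism so that $\Pi(T)=i$ and, in the second case, $\Pi(\partial_\tau)=i$. The restriction of $\Pi$ to $\HH^n$ is then the Schr\"odinger representation.

Let $\phi$ be the multiple of $z\mapsto\langle\Pi(z,0)\psi,\psi\rangle$ with $\|\phi\|_{L^2}=1$. It is a Schwartz function by Example \ref{ex_schr}. The function $\Phi_r$ of Proposition \ref{prop_model} is a multiple of $x\mapsto\langle\Pi(\delta_rx)\psi,\psi\rangle$, so $\B\Phi_r=0$ by \eqref{eq_coeff}.

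We apply Propositions \ref{prop_model} and \ref{prop_conc} with any $\rho\not\equiv0$ and a neighbourhood of $\rho$ that does not contain the zero measure. We obtain a non-zero singular measure $\nu\ge0$ and $h\in L^1_\loc(\KK)$ such that $\nu+h$ is a weak-* limit of solutions. Hence $\B(\nu+h)=0$.

In exponential coordinates the homomorphism $\GG\to\KK$ is a linear surjection with kernel $\mathfrak n$. Let $\mu_0$ be the pull-back of $\nu+h$, that is, its product with Lebesgue measure on $\mathfrak n$. Then $\B_\lambda\mu_0=0$, and the singular part of $\mu_0$ is the pull-back of $\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_hypo}]
If $\B$ is hypoelliptic, then all its solutions are smooth. If it is not, then neither is $\B^*\B$, because $\B^*\B u$ is smooth wherever $\B u$ is. So $1\in\Lambda^H_\B$, and Theorem \ref{thm_step2} gives a measure solution with non-zero singular part.
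\end{proof}

\begin{example}\label{ex_FS}
On $\HH^n$ let $\mathcal L:=-\sum_j(X_j^2+Y_j^2)$, and consider $\B:=\mathcal L^2+c^2T^2$ with $c\ge0$. No non-trivial character annihilates $\B$. In the representation with $\Pi(T)=i\hbar$, the eigenvalues of $\Pi(\B)$ are $\hbar^2((n+2j)^2-c^2)$ for $j=0,1,2,\dots$ Therefore $\B\mu=0$ has a measure solution with non-zero singular part if and only if
\[
c\in\{n,n+2,n+4,\dots\}.
\]
For $c=n$ the solutions include the real parts of CR functions, which is the situation of \cite{Ale}.
\end{example}

\begin{example}\label{ex_energy}
On $\HH^n\times\RR$ consider the system
\[
(\mathcal L^2+n^2T^2)\mu=0,\qquad(\partial_\tau^4+T^2)\mu=0 .
\]
Proposition \ref{prop_model} applies with a Gaussian $\phi$. By Plancherel's theorem in $t$, a superposition $U=\int a(r)\Phi_r\,dr$ with $a\in C_c^\infty(0,\infty)$ has energy $\int_{\HH^n}|U(x,\tau)|^2\,dx$ independent of $\tau$. These solutions therefore cannot be localized to a $\tau$-interval in the $L^2$ sense. Nevertheless, the proof above yields a measure solution whose singular part is non-zero and has compact support.
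\end{example}

\appendix
\section{A family of strips of Besicovitch type}\label{app_strips}

The construction below is a projective variant of the Perron tree, in the binary parametrization used by U.~Keich \cite{Kei}. For much more general results on sets with prescribed projections, see \cite{Fal}.

\begin{proof}[Proof of Lemma \ref{lem_strips}]
Write $I=(a,b)$ and $J=[a',b']$. For $\vartheta\in[0,1]$ consider the affine function
\[
\ell_\vartheta(\tau):=(1-\vartheta)\,\frac{b-a}{a'-a}\,(\tau-a)+\vartheta\,(b-\tau).
\]
Given a large integer $N$, we take $L:=2^N$ and the affine functions
\[
p_e:=\sum_{i=1}^Ne_i\,2^{-i}\,\ell_{i/N},\qquad e\in\{0,1\}^N .
\]

\emph{Step 1: Bounded overlap on $J$}. If $\tau\in J$, then $\ell_0(\tau)\ge b-a\ge\ell_1(\tau)\ge b-b'$. So $\ell_\vartheta(\tau)$ is non-increasing in $\vartheta$ and is at least $b-b'$. If $e$ and $e'$ first differ at the index $i$, it follows that
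\[
|p_e(\tau)-p_{e'}(\tau)|\ge\ell_{i/N}(\tau)\Big(2^{-i}-\sum_{i<j\le N}2^{-j}\Big)\ge\frac{b-b'}L .
\]
Hence $\sigma\le M:=1+1/(b-b')$ on $\RR\times J$.

\emph{Step 2: Compression outside $I$}. Fix $\tau\notin[a,b]$. Then $\ell_0(\tau)$ and $\ell_1(\tau)$ have opposite signs. Thus $\ell_\vartheta(\tau)=c(\vartheta-\vartheta_0)$, where $c\in\RR$ and $\vartheta_0\in(0,1)$ depend only on $\tau$. Put $j:=\lfloor N\vartheta_0\rfloor$. Then
\[
\sum_{j<i\le N}2^{-i}|\ell_{i/N}(\tau)|\le\frac{|c|}N\sum_{i>j}2^{-i}(i-j)=\frac{2|c|}N\,2^{-j}.
\]
Grouping the sequences $e$ according to their first $j$ digits, we cover the support of $\sigma(\cdot,\tau)$ by $2^j$ intervals of length $4|c|2^{-j}/N+2^{-N}$. Since $\int\sigma(y,\tau)\,dy=1$, the Cauchy--Schwarz inequality gives
\[
\int_\RR\sqrt{\sigma(y,\tau)}\,dy\le|\supp\sigma(\cdot,\tau)|^{1/2}\le\Big(\frac{4|c|}N+2^{-N(1-\vartheta_0)}\Big)^{1/2},
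\]
which tends to $0$ as $N\to\infty$. For $|\tau|\le R$ all these supports lie in a bounded interval independent of $N$ and $\tau$, so the integrals are uniformly bounded. By dominated convergence, the required estimate holds for large $N$.
\end{proof}

\end{document}
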